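\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cD{\mathcal D}\def\cT{\mathcal T}\def\cA{\mathcal A}
\def\sX{\mathsf X}\def\sE{\mathsf E}\def\sU{\mathsf U}\def\sN{\mathsf N}
\def\sS{\mathsf S}\def\sW{\mathsf W}\def\sw{\mathsf w}
\def\id{\mathrm{id}}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Sectoral normalization and confluence in non-autonomous Hamiltonian systems of arbitrary rank and dimension}
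\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This article deals with the merging of any number of singular points in time-dependent Hamiltonian systems with any number of degrees of freedom. We prove that a family with an integrable polar part can be normalized on finitely many sectoral domains, provided that every real linear relation among the eigenvalues is also satisfied by the formal invariant. No arithmetic condition is needed. For a confluence of regular singular points the condition is sharp: when it fails, some family with the same polar part has no sectoral normalization. In particular, the theorem of Klime\v{s} on two singular points and one degree of freedom extends to all Poincar\'e ranks, and to generic systems with two degrees of freedom. We also find the exact condition for a single irregular singular point, which is slightly weaker.
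\end{abstract}

\section{Introduction}

The subject of this paper is a family of non-autonomous Hamiltonian systems with $n$ degrees of freedom
\begin{equation}\label{eq:system}
P(x,\epsilon)\frac{dy_j}{dx}=\frac{\partial H}{\partial y_{n+j}}(y,x,\epsilon),\qquad
P(x,\epsilon)\frac{dy_{n+j}}{dx}=-\frac{\partial H}{\partial y_{j}}(y,x,\epsilon),\qquad j=1,\dots,n,
\end{equation}
where $(y,x)\in(\C^{2n}\times\C,0)$ and $\epsilon$ is a small, possibly multi-dimensional, parameter. Here $P$ is a monic polynomial in $x$ with analytic coefficients, and $P(x,0)=x^{k+1}$, $k\geq1$. The germ $H$ is analytic, and $y=0$ is a Morse point of $H(y,0,0)$. Thus the eigenvalues $\pm\lambda_1,\dots,\pm\lambda_n$ of the linearized right side are non-zero. As $\epsilon\to0$, the roots of $P$ merge into an irregular singular point of Poincar\'e rank $k$.

For $n=1$ and $P=x(x-\epsilon)$, Klime\v{s} \cite{Kl1} showed that \eqref{eq:system} is conjugated to an integrable model on spiraling domains attached to the singular points, continuously up to $\epsilon=0$. This is what relates the non-linear Stokes phenomenon of the fifth Painlev\'e equation to the monodromy of the sixth \cite{Kl2}. Our aim is to find out how far his normalization theorem extends.

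The integrable models are the Hamiltonians $G(h,x,\epsilon)$ that depend on $y$ only through the actions $h_j=y_jy_{n+j}$, and are polynomial of degree at most $k$ in $x$. Put $\chi=\nabla_hG$ and $\lambda=\chi(0,0,0)$. The answer reads as follows; the precise statements are Theorems~\ref{thm:main} and~\ref{thm:converse}.

\begin{theorem*}
Suppose that $P(\cdot,\epsilon)$ has simple roots for generic $\epsilon$. All the families \eqref{eq:system} with $H\equiv G$ modulo $P$ admit sectoral normalizations if and only if $\chi$ takes its values in $\C\lambda+\C\bar\lambda$.
\end{theorem*}

The condition is sufficient for every $P$, and the vector $\lambda$ may be Liouvillean or resonant. If $n=1$, or if $n=2$ and $\lambda_1/\lambda_2\notin\R$, then both the existence of $G$ and the condition on $\chi$ are automatic. No other spectrum has this property (Corollary~\ref{cor:generic}). For $P=x^{k+1}$ without parameters we obtain another necessary and sufficient condition (Theorem~\ref{thm:limit}). It shows that a limit system can be normalizable while its unfolding is not (Example~\ref{ex:gap}). We do not treat necessity for the remaining polynomials $P$, nor the problem of analytic classification.

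When the $\lambda_j$ do not lie on a real line, the Stokes directions are dense and move with $h$. We deal with this by letting the domains depend on $h$, in such a way that the growth rates of all the exponentials keep their signs. The proofs are in Sections~\ref{sec:proof} and~\ref{sec:converse}.

\section{The foliation and its formal invariant}

\subsection{Fibered changes of coordinates}

For a function $f(u,x,\epsilon)$ let $X_f=\sum_j\big(\frac{\partial f}{\partial u_{n+j}}\partial_{u_j}-\frac{\partial f}{\partial u_j}\partial_{u_{n+j}}\big)$. The solutions of \eqref{eq:system} are the leaves of $\partial_x+X_{H/P}$. As in \cite{Kl1}, changes of coordinates are \emph{fibered}, that is, of the form $y=\Psi(u,x,\epsilon)$. They are \emph{transversely symplectic} if they preserve $\sum du_j\wedge du_{n+j}$ for fixed $(x,\epsilon)$.

We write $\pr{\cdot}{\cdot}$ for the standard bilinear form on $\C^n$, $|u|=\max|u_j|$, and $|m|=\sum|m_j|$ for $m\in\R^n$. For $\tau\in\C^n$ let
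\[
\cT_\tau(u)=(e^{\tau_1}u_1,\dots,e^{\tau_n}u_n,e^{-\tau_1}u_{n+1},\dots,e^{-\tau_n}u_{2n}).
\]
A function $f$ has \emph{weight} $m\in\Z^n$ if $f\circ\cT_\tau=e^{\pr m\tau}f$. The weight of a monomial in the $j$-th component of a map or of a vector field is its weight as a function minus that of $u_j$. An analytic function on a polydisc is the sum of its components $f_m$ of weight $m$. These are Fourier coefficients along the orbits of $\cT_{i\R^n}$, and they vanish to order $|m|$. Hence
\begin{equation}\label{eq:fourier}
\sup_{|u|<r'}|f_m|\leq(r'/r)^{|m|}\sup_{|u|<r}|f|,\qquad r'\leq r.
\end{equation}

\subsection{Prenormal form and model system}

\begin{definition}
The family \eqref{eq:system} is in \emph{prenormal form} if
\begin{equation}\label{eq:prenormal}
H=G(h,x,\epsilon)+P(x,\epsilon)R(y,x,\epsilon),
\end{equation}
with $G,R$ analytic and $G$ a polynomial of degree at most $k$ in $x$. Its \emph{formal invariant} is $\chi=\nabla_hG$, and its \emph{model} is the vector field $\cD=\partial_x+X_{G/P}$. A \emph{normalization} is a transversely symplectic transformation $\Psi$ with $\Psi^*(\cD+X_R)=\cD$.
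\end{definition}

A normalization that has a limit at a root of $P$ conjugates $X_H$ to $X_G$ on the fiber over that root. So an assumption of the type \eqref{eq:prenormal} is unavoidable. Whether it can be achieved is a question about the convergence of autonomous Birkhoff normalization. The next statement is a version with parameters of classical results \cite{SM,Mo,Gi}.

\begin{proposition}\label{prop:prenormal}
If $\lambda_1,\dots,\lambda_n$ are linearly independent over $\R$, then an analytic transversely symplectic transformation brings \eqref{eq:system} to prenormal form.
\end{proposition}

\begin{proof}
The eigenvalues are distinct. After an affine symplectic transformation analytic in $(x,\epsilon)$, and a dilation of $y$ to be undone at the end, we have $H=g(h,x,\epsilon)+f$, where $f$ and $\nabla_hg-\lambda$ are as small as we like on the unit polydisc. Then $|\pr m{\nabla_hg}|\geq c|m|$. Let $\Phi^s$ be the flow of $X_\phi$, where $\phi=\sum_{m\neq0}f_m/\pr m{\nabla_hg}$. Since $X_\phi\cdot g=f_0-f$,
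\[
H\circ\Phi^1=g+f\circ\Phi^1-\int_0^1(f-f_0)\circ\Phi^s\,ds=(g+f_0)+f'.
\]
By \eqref{eq:fourier} and the Cauchy inequalities, $\sup|f'|\leq C\sigma^{-n-2}\sup|f|^2$ if the radius is reduced by $\sigma$. The iteration of this step therefore converges on a smaller polydisc, and keeps $\nabla_hg$ close to $\lambda$. We obtain $H\circ\Phi=\tilde G(h,x,\epsilon)$. The vector field $(D_u\Phi)^{-1}\partial_x\Phi$ is symplectic, hence Hamiltonian, so the new Hamiltonian is $\tilde G$ modulo $P$. It remains to divide $\tilde G$ by $P$.
\end{proof}

From now on all the systems are in prenormal form. For a function of weight $m$ we have $\cD f_m=\partial_xf_m+\frac{\pr m\chi}{P}f_m$. Moreover $[\cD,X_\phi]=X_{\cD\phi}$ for any $\phi$. If $\Phi^s$ is the flow of $X_\phi$, this gives
\begin{equation}\label{eq:lie}
(\Phi^1)^*(\cD+X_R)=\cD+X_{R'},\qquad R'=R\circ\Phi^1-\int_0^1(\cD\phi)\circ\Phi^s\,ds.
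\end{equation}

\subsection{The condition on the formal invariant}

Let $V\subseteq\R^n$ be spanned by $\re\lambda$ and $\im\lambda$. Its dimension is $1$ or $2$, its complexification is $V_\C=\C\lambda+\C\bar\lambda$, and $V^\perp=\{v\in\R^n:\pr v\lambda=0\}$. Our condition is
\begin{equation}\tag{A}\label{A}
\pr v{\chi(h,x,\epsilon)}\equiv0\quad\text{for every }v\in V^\perp.
\end{equation}
It says that $\chi$ has values in $V_\C$, and so it has the shape of Bruno's condition $A_2$ in the theory of autonomous normal forms \cite{Br}. We will use it through the inequality
\begin{equation}\label{eq:V}
|\pr mb|\leq C\,|b|\,|\pr m\lambda|\qquad\text{for } b\in V_\C,\ m\in\R^n.
\end{equation}

\section{Formal and sectoral normalization theorems}

Fix small constants $\gamma>0$ and $0<\eta\leq\frac1{30}$. Let $\sU=\{|u|<r\}$, and let $\delta_x,\delta_\epsilon>0$ be such that the roots of $P$ lie in $|x|<\delta_x/2$ for $|\epsilon|<\delta_\epsilon$.

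\begin{definition}[Regular directions]
A direction $\theta\in\R$ is \emph{regular} if
\begin{equation}\label{eq:regular}
\big|\re\big(e^{i\theta}\pr m\lambda\big)\big|\geq\gamma\,|m|^{-n-1}\,|\pr m\lambda|\qquad\text{for all }m\in\Z^n\smallsetminus\{0\}.
\end{equation}
\end{definition}

Whatever $\lambda$ is, the other directions form a set of measure $O(\gamma)$ on the circle, because $\sum|m|^{-n-1}<\infty$. If $\dim V=1$, they form two short arcs.

\begin{definition}[Spiraling sectoral domains]\label{def:X}
A \emph{period} of $P(\cdot,\epsilon)$ is $2\pi i$ times the sum of the residues of $dx/P$ over some set of roots. Let
\[
\sE_\theta=\{|\epsilon|<\delta_\epsilon:\ \text{no period $\varpi$ satisfies $|\varpi|\geq1$ and $|\arg(e^{-i\theta}\varpi)|\leq4\eta$}\}.
\]
Define a vector field on the $x$-line, depending on $(h,\epsilon)$, by
\[
\xi_\theta=\frac{P}{\kappa_\theta}\,\partial_x,\qquad
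\kappa_\theta=\begin{cases}e^{-i\theta}\chi_1(0,x,\epsilon)/\lambda_1&\text{if }\dim V=1,\\ i\pr{v_\theta}{\chi(h,x,\epsilon)}&\text{if }\dim V=2,\end{cases}
\]
where $v_\theta\in V$ is determined by $i\pr{v_\theta}\lambda=e^{-i\theta}$. The \emph{trajectory} of a point $(u,x,\epsilon)$ is the real-time trajectory of $\xi_\theta$ through $x$, with $u$ and $\epsilon$ kept fixed. Let $\sX_\theta$ be the set of points with $u\in\sU$, $\epsilon\in\sE_\theta$, $P(x,\epsilon)\neq0$, whose trajectory stays in $|x|<\delta_x$ at all times.
\end{definition}

We will see that these trajectories tend to roots of $P$ at both ends. There are at most $2^{k+1}$ periods. So for small $\gamma,\eta$ we can choose $2^{k+1}+1$ regular directions more than $8\eta$ apart, and the corresponding sets $\sE_\theta$ cover $\{|\epsilon|<\delta_\epsilon\}$. Each of them contains $\epsilon=0$.

We begin with the case of a single irregular singular point.

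\begin{theorem}[Sectoral normalization at $\epsilon=0$]\label{thm:limit}
Let $P=x^{k+1}$, with no parameter, and let $G$ be given. The following are equivalent.
\begin{itemize}
\item[(a)] There is a constant $b\in\R^n$ such that $\chi(h,x)-ibx^k$ satisfies \eqref{A}.
\item[(b)] For every $R$ and every sector $\sS$ of opening less than $\pi/k$ and small enough radius, there is a normalization on a product $\sU\times\sS$ that tends to the identity, uniformly on $\sU$, as $x\to0$.
\item[(c)] For every $R$, every direction lies in some open sector carrying such a normalization.
\end{itemize}
\end{theorem}

For $n=k=1$ the condition (a) is void. The existence of the normalizations is then due to Takano \cite{Ta} when $\chi(h,0)$ is constant, and to Klime\v{s} \cite{Kl1} in general. Bittmann \cite{Bi} has a parallel result for doubly resonant saddle-nodes in $\C^3$. In higher dimension, sectoral normalization is known for classes of $1$-resonant vector fields and maps, by Stolovitch \cite{St}, Braaksma and Stolovitch \cite{BS}, and Chatal and Stolovitch \cite{CS}; see also \cite{DK}. Our systems are not $1$-resonant, since all the $h_j$ are resonant monomials besides $x$. For a degenerate Garnier system with two degrees of freedom, Shimomura \cite{Sh} constructed a three-parameter family of solutions.

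\begin{theorem}[Sectoral and formal normalization]\label{thm:main}
Suppose that the family \eqref{eq:prenormal} satisfies \eqref{A}. There are $r,\delta_x,\delta_\epsilon>0$ such that the following holds for all regular $\theta$.

\smallskip\noindent\textbf{(i)}
There is a bounded normalization $\Psi_\theta$ on $\sX_\theta$, whose inverse is also defined on $\sX_\theta$. It is continuous on $\sX_\theta$, in particular at $\epsilon=0$. It is analytic in $(u,x)$ for each $\epsilon$, and analytic in $(u,x,\epsilon)$ where $P(\cdot,\epsilon)$ has simple roots; the corresponding parts of $\sX_\theta$ are open. Along the trajectories it tends to the identity in positive time, and to a symmetry of the model in negative time. If $\dim V=1$, it is locally independent of $\theta$.

\smallskip\noindent\textbf{(ii)}
There are $T>0$ and a neighborhood $\sN$ of the origin such that the three sets
\[
\sX_\theta^j=\{(u,x,\epsilon)\in\sN:\ (u,\exp(ijT\xi_\theta)(x),\epsilon)\in\sX_\theta\},\qquad j=-1,0,1,
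\]
cover $\sN\cap\{P\neq0,\ \epsilon\in\sE_\theta\}$. Both $\Psi_\theta$ and its inverse continue analytically, along the imaginary-time flow of $\xi_\theta$, to bounded maps on each of them. For small $\gamma,\eta$, finitely many of these sets cover $\sN\cap\{P\neq0\}$.

\smallskip\noindent\textbf{(iii)}
Suppose in addition that the roots of $P$ are analytic in $\epsilon$, and that for some $p\geq0$, $c>0$, all the non-zero numbers $\pr m\lambda$, $m\in\Z^n$, satisfy $|\pr m\lambda|\geq c|m|^{-p}$. For each root $a(\epsilon)$ there is a formal normalization $\hat\Psi=\sum_{N\geq0}\psi_N$, equal to the identity for $x=a(\epsilon)$, where $\psi_N$ is analytic in $u\in\sU$ and homogeneous of degree $N$ in $(x,\epsilon)$. For $|x|,|\epsilon|\leq\rho$,
\begin{equation}\label{eq:gevrey}
|\psi_N|\leq C^{N+1}N!^{\frac{1+p}k}\rho^N.
\end{equation}
The same bound holds for $|\Psi_\theta-\sum_{l<N}\psi_l|$ at every point of $\sX_\theta$ with $|\epsilon|\leq\rho$ whose trajectory stays in $|x|\leq\rho$ and tends to $a(\epsilon)$ in positive time.
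\end{theorem}

A uniqueness property of $\Psi_\theta$ is given in Lemma~\ref{lem:unique}. The assumption on the roots in (iii) can always be met by adding them to the parameters.

\begin{remark}
If $\dim V=1$, the domains do not depend on $u$, and the maps $\Psi_\theta$ glue together as $\theta$ varies. For $n=k=1$ this is the construction of the ramified domains of \cite{Kl1}. For $\epsilon=0$ one obtains $2k$ sectors of opening close to $2\pi/k$. If also $p=0$, then by (iii) and Watson's lemma \cite{Ba} the series $\hat\Psi(u,x,0)$ is $k$-summable, with these maps as its sums. In the same way, the glued map is the Borel $k$-sum of $s\mapsto\hat\Psi(u,sx,s\epsilon)$ whenever (iii) applies with $\rho=O(|s|)$ on a sector in $s$ of opening greater than $\pi/k$. The Gevrey order $\frac{1+p}k$ is the one found in \cite{BS} for $1$-resonant vector fields.
\end{remark}

For the converse we use a much weaker notion of normalization. It concerns a single path to a single root, and the domain is allowed to shrink along the path.

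\begin{definition}\label{def:weak}
Let $a(\epsilon)$ be a simple root of $P$ for $\epsilon$ near $\epsilon_0$. Put $\tilde x=x-a(\epsilon)$, and let $\alpha(h,\epsilon)$ be the residue of $\chi\,dx/P$ at $a(\epsilon)$. A \emph{spiral} is a path with $\log\tilde x(s)=-\omega s+O(1)$ as $s\to+\infty$, where $\re\omega>0$. It is \emph{non-oscillatory} if the linear form $\ell(m)=-\re\big(\omega\pr m{\alpha(0,\epsilon_0)}\big)$ on $\R^n$ is not zero.

A family with $R=O(|y|^2)$ is \emph{weakly normalizable} at $(a(\epsilon_0),\epsilon_0)$ if it is conjugated to its model by a fibered transformation $\Psi$ with $\Psi(0,x,\epsilon)=0$, not necessarily symplectic, which is analytic and bounded on
\[
\tilde x=\tilde x(s),\qquad |u|,\,|\epsilon-\epsilon_0|<s^{-N},\qquad s\geq s_0,
\]
for some non-oscillatory spiral and some $N$, $s_0$.
\end{definition}

\begin{theorem}[Necessity of the condition]\label{thm:converse}
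Suppose that $P(\cdot,\epsilon)$ has simple roots for generic $\epsilon$, and let $G$ be given. If \eqref{A} holds, then every family with $R=O(|y|^2)$ is weakly normalizable at all the roots of $P(\cdot,\epsilon_0)$, for all small $\epsilon_0$ for which they are simple. If \eqref{A} fails, then there is a germ $R=R(y)=O(|y|^3)$ for which weak normalizability fails at a sequence of such points tending to the origin.
\end{theorem}

\begin{corollary}\label{cor:generic}
Let $n=1$, or let $n=2$ and $\lambda_1/\lambda_2\notin\R$. Then Theorem~\ref{thm:main}, with $p=0$, applies to every family \eqref{eq:system} after an analytic change of coordinates. In particular the family has $n$ bounded first integrals in involution, $h_l\circ\Psi_\theta^{-1}$, on each $\sX_\theta^j$. For any other spectrum, and any $P$ with generically simple roots, there is a family in prenormal form for which weak normalizability fails at points arbitrarily close to the origin.
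\end{corollary}

\begin{proof}
These are the spectra with $V^\perp=0$. For them Proposition~\ref{prop:prenormal} applies and \eqref{A} is void. If $0\neq v\in V^\perp$, then $G=\pr\lambda h+\pr vh^2$ violates \eqref{A}.
\end{proof}

\section{Isotropies of the model system}

An \emph{isotropy} is a fibered transformation that preserves $\cD$. Let $x(s)$, $s\geq0$, be a path avoiding the roots of $P$. The model transports the fiber over $x(0)$ to the fiber over $x(s)$ by
\[
F^s(u)=\cT_{\tau(h,s)}(u),\qquad\tau(h,s)=\int_{x(0)}^{x(s)}\frac{\chi\,dx}{P}.
\]
A power series in $u$ is \emph{moderate} along the path if each of its coefficients grows at most like a power of $s$.

\begin{lemma}\label{lem:isotropy}
Suppose that $\tau$ is moderate and that $\ell(m)=\lim_{s\to+\infty}\frac1s\re\pr m{\tau(0,s)}$ exists for all $m$. Then a moderate formal isotropy $S$ that fixes $u=0$ contains only weights $m$ with $\ell(m)\geq0$. The same holds for series in $(u,\epsilon-\epsilon_0)$.
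\end{lemma}

\begin{proof}
Write $F^s=L^s\circ N^s=N^s\circ L^s$, with $L^s=\cT_{\tau(0,s)}$ taken at $\epsilon_0$. Both $N^s$ and its inverse are moderate. Let $S_s$ be the restriction of $S$ over $x(s)$. Then $S_s\circ F^s=F^s\circ S_0$, so $L^s\circ S_0\circ(L^s)^{-1}=(N^s)^{-1}\circ S_s\circ N^s$ is moderate. Its part of weight $m$ is that of $S_0$ multiplied by $e^{-\pr m{\tau(0,s)}}$.
\end{proof}

\section{Examples}

\begin{example}
For any $\lambda\in(\C^*)^n$, the Hamiltonians $G=\pr\lambda h+g(\pr\lambda h,\pr{\bar\lambda}h,x,\epsilon)$ with $dg(0)=0$ satisfy \eqref{A}. So parts (i) and (ii) of Theorem~\ref{thm:main} hold for them with every $R$, however fast the numbers $\pr m\lambda$ accumulate at $0$.
\end{example}

\begin{example}\label{ex:gap}
Let $P=x(x-\epsilon)$ and $G=h_1+\sqrt2\,h_2+c\,xh_1$. By Theorem~\ref{thm:limit}, all the limit systems with this polar part are sectorally normalizable if and only if $c\in i\R$. For the confluent families this is so if and only if $c=0$.
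\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use a Newton iteration in which the homological equation is integrated along the trajectories. The idea of building domains from the trajectories of a polynomial vector field goes back to Douady, Estrada and Sentenac \cite{DES}. It was applied to saddle-nodes in \cite{RT} and to linear systems in \cite{HLR}. We prove directly the facts that we need. That an integrable decay in time removes small divisors is known in real dynamics; see Fortunati and Wiggins \cite{FW}.

We drop the index $\theta$ from $\kappa$ and $\xi$, and put $\mu_m=\pr m\chi/\kappa$. If $r$ and $\delta_0$ are small, then for $|u|\leq8r$, $|x|,|\epsilon|\leq\delta_0$, all regular $\theta$, and all $m\in\Z^n$ with $\pr m\lambda\neq0$,
\begin{equation}\label{eq:sign}
|e^{i\theta}\kappa-1|<\frac\eta2,\qquad\Big|\frac{\pr m\chi}{\pr m\lambda}-1\Big|\leq\frac12,\qquad\frac{\re\mu_m}{\re(e^{i\theta}\pr m\lambda)}\geq\frac12.
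\end{equation}
If $\pr m\lambda=0$, then $\mu_m\equiv0$ by \eqref{A}.

The first inequality is clear, and the second follows from \eqref{eq:V}. We check the third. If $\dim V=1$, then $\mu_m$ is $e^{i\theta}\pr m\lambda$ times a function close to $1$, and the numbers $e^{i\theta}\pr m\lambda$ lie on one line, whose angle with $i\R$ is at least $\gamma$. If $\dim V=2$, let $w\in V$ satisfy $\pr w\lambda=e^{-i\theta}$, and write $m\equiv m'w+m''v_\theta$ modulo $V^\perp$, with $m',m''$ real. Then $m'=\re(e^{i\theta}\pr m\lambda)$, and by \eqref{A}
\[
\mu_m=m'\,\pr w\chi/\kappa-im'',
\]
where $\pr w\chi/\kappa$ is close to $1$. This identity is the reason for our choice of $\kappa$.

Below, $c,C,K$ are positive constants independent of $\theta$ and $\epsilon$.

\subsection{Step 1: Flat geometry and charts}

Fix $\epsilon$, and suppose that the roots of $P$ lie in $|x|\leq\delta$, with $\delta\ll\delta_0$. The form $dz=e^{-i\theta}dx/P$ is holomorphic on $\Sigma=\mathbb{CP}^1\smallsetminus\{P=0\}$. Let $d(x)$ be the distance from $x$ to $\infty$ in the flat metric $|dz|$. The roots are at infinite distance.

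\begin{lemma}\label{lem:d}
We have $|P(x)|\leq Cd(x)^{-1-1/k}$ for all $x$, and $d(x)\geq\frac1k(2\delta)^{-k}$ for $|x|\leq\delta$.
\end{lemma}

\begin{proof}
Some half-line $x+se^{i\vartheta}$, $s\geq0$, makes an angle at least $\frac\pi{k+1}$ with the directions from $x$ to all the roots $a_j$. On it, by H\"older's inequality,
\[
|P|\geq c\prod_j(s+|x-a_j|)\geq c\big(s+|P(x)|^{\frac1{k+1}}\big)^{k+1}.
\]
Hence $d(x)\leq C|P(x)|^{-k/(k+1)}$. For $|x|\leq\delta$ we have $d(x)\geq\int_\delta^\infty(s+\delta)^{-k-1}ds$.
\end{proof}

In particular, $x$ is within Euclidean distance $Cd(x)^{-1/k}$ of a root.

A path in $\Sigma$, piecewise $C^1$ in terms of $z$, has \emph{slope} $<\beta$ if $\dot z\neq0$ and $|\arg\dot z|<\beta$. It is \emph{straight} if $\dot z$ is constant. By \eqref{eq:sign}, trajectories have slope $<\eta$. A finite point $x_0\in\Sigma$ is \emph{free} if no straight path of slope $<2\eta$ leads from $x_0$ to $\infty$ or from $\infty$ to $x_0$.

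\begin{lemma}\label{lem:free}
Let $x_0$ be free, $|x_0|\leq\delta$, and $d_0=d(x_0)$. For $|u|\leq8r$, the flow $x(t)=\exp(t\xi)(x_0)$ is defined on the strip $|\im t|<4$, and there
\begin{equation}\label{eq:decay}
|x(t)|<K\delta,\qquad d(x(t))\geq c\,(d_0+|t|),\qquad|\dot x(t)|\leq C\,\sw(t),\quad\text{where }\ \sw(t)=(d_0+|t|)^{-1-1/k}.
\end{equation}
\end{lemma}

\begin{proof}
The flow of $e^{i\theta}P\partial_x$ from $x_0$ does not blow up along the rays of the star-shaped domain $\sW=\{|z|<d_0\}\cup\{|\arg(\pm z)|<2\eta\}$. So it is holomorphic on $\sW$. Its value at $z$ satisfies $d\geq\operatorname{dist}(z,\partial\sW)$, because shorter paths lift to $\sW$. A path of slope $<\eta$ through $x_0$ lifts to the double cone $|\arg(\pm z)|<\eta$, where
\[
\operatorname{dist}(z,\partial\sW)\geq\max\{|z|\sin\eta,\ d_0-|z|\}\geq\tfrac13(d_0+|z|)\sin\eta.
\]
By Lemma~\ref{lem:d}, the trajectory therefore stays in a disc $|x|<K\delta<\delta_0$ and satisfies \eqref{eq:decay}. An imaginary time of size at most $4$ changes $d$ by at most $8$, while $d_0$ is large.
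\end{proof}

Let $\Delta_\varrho=\{|u|<\varrho r,\ |\im t|<\varrho\}$ for $0<\varrho\leq4$. The \emph{chart} at $x_0$ is the local biholomorphism $(u,t)\mapsto(u,\exp(t\xi)(x_0))$ on $\Delta_4$. It need not be injective. Locally $t=\int_{x_0}^x\kappa\,dx/P$, so the gradient of $t$ in $h$ at fixed $x$ satisfies
\begin{equation}\label{eq:grad}
\nabla t=\int_0^t\frac{\nabla_h\kappa}{\kappa}\,dt\ \in V_\C,\qquad|\nabla t|\leq C|t|.
\end{equation}
Indeed, $\nabla_h\kappa$ is either $0$ or, by the symmetry of the Hessian of $G$, the derivative of $i\chi$ along $v_\theta$.

\subsection{Step 2: The charts cover the domains}

Take $\delta=\delta_x$.

\begin{lemma}\label{lem:cover}
Let $\epsilon\in\sE_\theta$.
\begin{itemize}
\item[(a)] There is no closed path of slope $<4\eta$ in $\Sigma$.
\item[(b)] Every trajectory that stays in $|x|<\delta$ contains a free point. This point can be chosen so that it remains free under small changes of $\theta$ and, if the roots are simple, of $\epsilon$.
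\item[(c)] There is $T>0$ such that the following holds if $\delta_\epsilon$ is small. If $u\in\sU$ and $4T<d(x)<\infty$, then the trajectory through one of the points $\exp(ijT\xi)(x)$, $j=-1,0,1$, stays in $|x|<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a path is locally injective, so it contains a simple loop. The integral $\varpi$ of $dx/P$ over the loop is a non-zero period with $|\arg(e^{-i\theta}\varpi)|<4\eta$. The loop separates the roots, and hence meets the disc $|x|\leq\delta$. From a point of this disc, $\arg P$ varies by $O(\delta^k)$ over a flat length $2$, since $d\log P=e^{i\theta}P'dz$. The loop cannot close up within this length. So $|\varpi|\geq2\cos4\eta>1$, contrary to $\epsilon\in\sE_\theta$.

(b) Let $\Gamma(s)$ be the trajectory, or a straight path of slope $\leq2\eta$ that never reaches $\infty$. We first show that it tends to a root as $s\to+\infty$. Otherwise $\Gamma(s_j)\to x_*$ for a finite point $x_*\in\Sigma$ and some $s_j\to+\infty$. For small $\sigma>0$ and large $j\ll l$, the short straight paths from $x_*$ to $\Gamma(s_j+\sigma)$ and from $\Gamma(s_l-\sigma)$ to $x_*$ have slope $<3\eta$. With the arc of $\Gamma$ between them, they contradict (a). The same holds as $s\to-\infty$.

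Let $A_+$ be the set of finite points from which a path of slope $<3\eta$ leads to $\infty$, and $A_-$ the set of those reached from $\infty$ by such a path. These sets are open, and they are disjoint by (a).

Suppose that the whole trajectory lies in $A_+$. Draw a small circle about the root $\Gamma(+\infty)$, leaving $\Gamma(0)$ and the other roots outside. For large $s$, follow $\Gamma$ from $\Gamma(0)$ to $\Gamma(s)$, and continue to $\infty$ with slope $<3\eta$. This path is simple by (a). It contains an arc through $\Gamma(s)$ that lies inside the circle and has both ends on it. Closing this arc along the circle, we see that the integral of $dz$ over it is bounded independently of $s$. But the real part of this integral is at least $\cos3\eta$ times the flat length of the arc, which tends to infinity. So the trajectory is not contained in $A_+$, nor, likewise, in $A_-$.

By connectedness it contains a point $x_0\notin A_+\cup A_-$. This point is free for all directions within $\eta$ of $\theta$. The straight paths of slope $\leq2\eta$ through $x_0$ tend to roots $a$. If these are simple, then $\pm2\pi i/P'(a)$ are periods of modulus greater than $1$, so $\re(e^{i\theta'}P'(a))\neq0$ for $|\theta'-\theta|\leq4\eta$. Convergence to a hyperbolic sink or source is stable under perturbation, and the set of slopes is compact. Hence $x_0$ stays free for nearby $\epsilon$.

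(c) Choose $T$ so large that $d(x)\geq cT$ implies $|x|<\delta$, where $c\leq1$ is the constant in \eqref{eq:decay}. Put $T'=12T/\sin\eta$. For small $\epsilon$ the ball $\{d\leq T'\}$ lies outside a disc containing the roots, so $z=\int_\infty^xdz$ is single-valued on it. Each point of the ball is joined to $\infty$ by a shortest path, which is straight. Thus $d=|z|$ on the ball.

If $d>4T$ on the whole trajectory, take $j=0$. Otherwise follow the trajectory from $x$, forward or backward, to the first point $x_1$ with $d(x_1)=4T$. The arc from $x$ to $x_1$ can be moved by $\exp(\pm iT\xi)$ within $\{d\geq2T\}$. For one of the signs, $x_2=\exp(\pm iT\xi)(x_1)$ satisfies $|\im z(x_2)|\geq T/2$ and $|z(x_2)|\leq6T$.

Since $\sin2\eta<\frac1{12}$, a straight path of slope $<2\eta$ from $x_2$ leaves the ball without meeting $\infty$. It does so at a point with $|\arg z|<3\eta$, which belongs to $A_-$. So it cannot reach $\infty$ later. The same argument works backward, and $x_2$ is free. By Lemma~\ref{lem:free} its trajectory stays in $|x|<\delta$, and this trajectory contains $\exp(\pm iT\xi)(x)$.
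\end{proof}

\subsection{Step 3: Normalization}

Let $\delta$ be as in Step 1, and choose any set of free points in $|x|\leq\delta$. Let $\Omega_\varrho$ be the union of the images of $\Delta_\varrho$ under their charts. It is an open subset of the $(u,x)$-space, and a union of trajectories and of orbits of $\cT_{i\R^n}$. Let $\|\cdot\|_\varrho$ be the supremum norm on it.

\begin{proposition}\label{prop:newton}
Let $R$ be analytic on $\Omega_4$, with $\delta\|R\|_4\leq c$. Then there is an injective normalization $\Psi:\Omega_3\to\Omega_4$ whose image contains $\Omega_2$. In the chart at $x_0$ it is given by a map $\tilde\Psi:\Delta_3\to\Delta_4$ with
\begin{equation}\label{eq:close}
|\tilde\Psi-\id|\leq Cd_0^{-1/k}\|R\|_4.
\end{equation}
It tends to the identity as $\re t\to+\infty$, and to a symmetry of the model as $\re t\to-\infty$.
\end{proposition}

\begin{proof}
Let $R$ be bounded on $\Omega_\varrho$, $3\leq\varrho\leq4$. We solve $\cD\phi=R$ by $\phi=\sum\phi_m$, where
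\begin{equation}\label{eq:phi}
\phi_m(u,x)=\int^x\exp\Big(-\int_{x'}^x\frac{\pr m\chi\,dx}{P}\Big)R_m(u,x')\,dx'.
\end{equation}
The integration follows the trajectory of $(u,x)$. It starts at time $-\infty$ if $\re(e^{i\theta}\pr m\lambda)>0$, and at time $+\infty$ otherwise. This definition does not refer to a chart, so $\phi_m$ is single-valued on $\Omega_\varrho$.

We estimate it in a chart, where $\partial_t\phi_m+\mu_m\phi_m=\dot xR_m$. Put $a_m=\frac\gamma2|m|^{-n-1}|\pr m\lambda|$ for $m\neq0$, and $a_0=0$. By \eqref{eq:regular}, \eqref{eq:sign} and \eqref{eq:decay},
\[
|\phi_m|\leq C\,I_{a_m}(t)\sup|R_m|,\qquad I_a(t)=\int_\R e^{-a|s|}\,\sw(t+s)\,ds\leq Cd_0^{-1/k}.
\]
Splitting the integral at $|s|=|t|/2$, we get, for all $a\geq0$,
\begin{equation}\label{eq:I}
a|t|\,I_a(t)\leq C|t|\,\sw(t)+Ca|t|e^{-a|t|/2}d_0^{-1/k}\leq Cd_0^{-1/k}.
\end{equation}
With the differential equation and $|\mu_m|\leq C|\pr m\lambda|$, this gives
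\begin{equation}\label{eq:mode}
|\phi_m|+|t|\,|\pr m\lambda\phi_m|+|t|\,|\partial_t\phi_m|\leq C(1+|m|)^{n+1}d_0^{-1/k}\sup|R_m|.
\end{equation}
No lower bound for $|\pr m\lambda|$ has been used.

Let $X^0_\phi$ be the Hamiltonian vector field of $\phi$ computed at fixed $t$. By the chain rule and $X_\phi\cdot t=-X_t\cdot\phi$, the vector field $X_\phi$, which is computed at fixed $x$, reads in the chart
\[
X_\phi=X^0_\phi+\partial_t\phi\,\sum_j(\nabla t)_jX_{h_j}-\Big(\sum_m\pr m{\nabla t}\,\phi_m\Big)\partial_t.
\]
By \eqref{eq:grad} and \eqref{eq:V}, we have $|\nabla t|\leq C|t|$ and $|\pr m{\nabla t}|\leq C|t||\pr m\lambda|$. So \eqref{eq:mode}, \eqref{eq:fourier} and the Cauchy inequalities show that all the components of $X_\phi$ are bounded on $\Delta_{\varrho-2\sigma}$ by
\begin{equation}\label{eq:X}
C\sigma^{-2n-2}d_0^{-1/k}\|R\|_\varrho\leq C'\sigma^{-2n-2}\delta\|R\|_\varrho.
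\end{equation}
If this is less than $\sigma\min\{r,1\}$, the flow $\Phi^s$ of $X_\phi$ maps $\Delta_{\varrho-3\sigma}$ into $\Delta_{\varrho-2\sigma}$ for $0\leq s\leq1$. The new remainder \eqref{eq:lie} is $R'=\int_0^1(R\circ\Phi^1-R\circ\Phi^s)\,ds$. By the Cauchy inequalities in the chart,
\[
\|R'\|_{\varrho-3\sigma}\leq C\sigma^{-2n-3}\delta\|R\|_\varrho^2.
\]

We iterate with $\sigma_j=2^{-j-3}$, $j\geq0$. If $\delta\|R\|_4$ is small, the $j$-th remainder is at most $2^{-(2n+4)j}\|R\|_4$, by induction. The bounds \eqref{eq:X} divided by $\sigma_j$ then have a small sum. Hence the compositions $\Phi_0^1\circ\dots\circ\Phi_j^1$ converge uniformly on $\Delta_3$ in every chart, to a normalization satisfying \eqref{eq:close}. By \eqref{eq:close}, the limit is locally invertible and its image contains $\Omega_2$. It is injective, being a locally invertible limit of injective maps.

By \eqref{eq:I}, the left side of \eqref{eq:mode} tends to $0$ as $\re t\to\pm\infty$, for each fixed $m$. The only exception is that $\phi_m$ may have a non-zero limit at $-\infty$ when $\pr m\lambda=0$. So $X_\phi$ tends to $0$ at $+\infty$. At $-\infty$ it tends to a Hamiltonian vector field that is independent of $x$ and has weights in $V^\perp$. Such a field commutes with $\cD$ by \eqref{A}. These properties pass to the uniform limit.
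\end{proof}

We define $\Psi_\theta$ by taking $\delta=\delta_x$ and all the free points. By Lemma~\ref{lem:cover}(b), each slice of $\sX_\theta$ lies in $\Omega_1$.

\subsection{Step 4: Uniqueness and dependence on parameters}

Over the trajectory of $(0,x_0)$, the system reads $\dot y=\kappa^{-1}X_H$. For small $r,\delta_0$ and $|y|\leq8r$, the Jacobian matrix of the right side is close to $e^{i\theta}\operatorname{diag}(\lambda,-\lambda)$, which is hyperbolic by \eqref{eq:regular}. The value of the right side at $y=0$ is $O(|P|)$. Exponential dichotomies persist under small perturbations \cite{Co}. So there is at most one solution with $|y|\leq8r$ for all real $t$, and it satisfies
\begin{equation}\label{eq:center}
|y(t)|\leq C\int_\R e^{-c|s|}\,\sw(t+s)\,ds.
\end{equation}
This solution is $\Psi_\theta(0,x(t),\epsilon)$, the center manifold. It is zero if $R=O(|y|^2)$.

\begin{lemma}\label{lem:unique}
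On a part $\Delta_\varrho$ of a chart, there is at most one normalization that has values in $|y|\leq8r$ and tends to the identity as $t\to+\infty$.
\end{lemma}

\begin{proof}
Two such maps $\Psi,\Psi'$ agree on $u=0$, as we have just seen. By \eqref{eq:grad}, the polydisc $|u|<c(1+|s|)^{-1}$ over the point of time $s$ on the trajectory of $(0,x_0)$ lies in the image of $\Delta_\varrho$. So $\Psi$ and $\Psi'$ are moderate in both directions. So is the isotropy $S=\Psi^{-1}\circ\Psi'$, since the linear part of $\Psi$ is symplectic.

Apply Lemma~\ref{lem:isotropy} to both halves of the trajectory. By \eqref{eq:sign}, $S$ contains only weights in $V^\perp$. Hence it commutes with $X_{\pr vh}$ for all $v\in V$. Being symplectic and fixing $0$, it preserves the functions $\pr vh$. By \eqref{A}, $G$ depends on $h$ only through these functions. Thus $S$ commutes with the transport $F^s$, which means that it is independent of $x$. It also preserves $\xi$. Letting $t\to+\infty$ in $\Psi'=\Psi\circ S$ gives $S=\id$.
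\end{proof}

All the estimates of Step 3 are uniform. By dominated convergence in \eqref{eq:phi}, the map $\tilde\Psi$ depends continuously on the pair $(x_0,\epsilon)$. It depends analytically on $\epsilon$ on any open set on which $x_0$ stays free.

Take $x_0$ as in Lemma~\ref{lem:cover}(b). Nearby trajectories lie in the chart at $x_0$, and by \eqref{eq:decay} their ends are uniformly close to the roots. This gives the openness and analyticity stated in (i).

For continuity, consider a sequence converging in $\sX_\theta$, with free points $x_{0,j}$ and real times $t_j$. By Lemmas~\ref{lem:d} and~\ref{lem:free} the $t_j$ are bounded, so we may assume that $(x_{0,j},t_j)$ converges. The limit of the $x_{0,j}$ is free, because the flows on $\sW$ in the proof of Lemma~\ref{lem:free} are locally uniformly bounded. The continuity of $\tilde\Psi$ now applies.

If $\dim V=1$, the estimates persist for complex $\theta$ near a given one, and $\Psi_\theta$ is analytic in $\theta$. A change of $\im\theta$ only rescales the time, so by Lemma~\ref{lem:unique} it does not change $\Psi_\theta$. Hence $\Psi_\theta$ is locally independent of $\theta$. This proves (i).

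\subsection{Step 5: Continuation to a full neighborhood}

As $\sN$ shrinks, the infimum of $d(x)$ over $\sN$ tends to infinity, by Lemma~\ref{lem:d}. So the covering in (ii) follows from Lemma~\ref{lem:cover}(c).

Let $(u,x,\epsilon)\in\sX_\theta^j$, and let $x'=\exp(ijT\xi)(x)$ have real time $t$ in a chart. Transport $u$ by the model along the arc from $x$ to $x'$. We get $u'$ with $h(u')=h(u)$ and $|u'|\leq e^{CT}|u|$. Since $d_0+2|t|\geq d(x')$ is large, \eqref{eq:center} and \eqref{eq:close} show that $\Psi_\theta(u',x',\epsilon)$ tends to $0$ uniformly as $\sN$ shrinks. The time $T$ is fixed. So by Gronwall's inequality the system transports this point back over $x$ without leaving $\sU$. This is the required continuation.

For the inverse, let $(y,x,\epsilon)\in\sX_\theta^j$, and transport $y$ by the system to a point $y'$ over $x'$. Then $y'$ is small. As $dh/dx=X_R\cdot h$, Lemma~\ref{lem:d} gives $h(y')-h(y)=O(Td(x')^{-1-1/k})$. By \eqref{eq:grad} and \eqref{eq:decay}, $\nabla t=O(d(x'))$. So $(y',x')$ lies in the same chart, at a time close to $t$. By \eqref{eq:close} and \eqref{eq:center}, its preimage has a small $u$-component, and the model transports it back over $x$. This proves (ii).

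\subsection{Step 6: Formal normalization and asymptotics}

We follow the averaging method of Neishtadt \cite{Ne}. Rescale $\epsilon$ so that all the roots have modulus at most $|\epsilon|$. In this step we put, for $1\leq\varrho\leq2$,
\[
\|f\|_\varrho=\sum_m\sup\{|f_m|:\ |u|<4\varrho r,\ |x|<\varrho\rho,\ |\epsilon|<\rho\}.
\]
Apply \eqref{eq:lie} with
\[
\phi=\phi'+\sum_{\pr m\lambda=0}\int_{a(\epsilon)}^xR_m\,dx,\qquad\phi'=\sum_{\pr m\lambda\neq0}\frac{PR_m}{\pr m\chi}.
\]
Then $\cD\phi=R+\partial_x\phi'$. So $R'$ equals $-\partial_x\phi'$ plus increments of $R$ and of $\partial_x\phi'$ along the flow of $X_\phi$. We have $|P|\leq C\rho^{k+1}$. When $\varrho$ is reduced by $\sigma$, the division by $\pr m\chi$ costs a factor $C\sigma^{-p}$ by \eqref{eq:sign} and \eqref{eq:fourier}, and $\partial_x$ costs $C(\sigma\rho)^{-1}$. Hence, for some exponent $p'$,
\begin{equation}\label{eq:averaging}
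\|R'\|_{\varrho-\sigma}\leq C\big(\rho^k\sigma^{-1-p}+\rho\,\sigma^{-p'}\|R\|_\varrho\big)\|R\|_\varrho,
\end{equation}
and the flow is defined as soon as the second term in the bracket is small.

Let $\Psi_N$ be the composition of the first $N$ such transformations, and $R_N$ the remainder. If $R$ vanishes to order $j$ in $(x,\epsilon)$, then $\phi$ and $R'$ vanish to order $j+1$. So $R_N$ vanishes to order $N$, and the $\Psi_N$ converge formally to a normalization $\hat\Psi$, which agrees with $\Psi_N$ up to degree $N$. All these maps are the identity for $x=a(\epsilon)$.

Take $\rho=\rho_N:=cN^{-(1+p)/k}$ and $\sigma_j=\frac14\big(N^{-1}+(j+1)^{-2}\big)$ for $0\leq j<N$. For small $c$, \eqref{eq:averaging} shows by induction that each of the $N$ steps at least halves the norm. Thus $\Psi_N$ and $R_N$ are bounded, independently of $N$, on $|u|<4r$, $|x|,|\epsilon|<\rho_N$. For any $\rho$ and $|x|,|\epsilon|\leq\rho$, the Cauchy inequalities give
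\begin{equation}\label{eq:coefficients}
|\psi_l|\leq C(\rho/\rho_N)^l,\qquad l\leq N.
\end{equation}
This proves \eqref{eq:gevrey}.

Now take a point as in the last assertion of (iii). If $2K\rho>\rho_N$, the estimate follows from \eqref{eq:coefficients} and the boundedness of $\Psi_\theta$. Otherwise, both $R_N$ and $\Psi_N-\sum_{l<N}\psi_l$ are $O((K\rho/\rho_N)^N)$ for $|x|,|\epsilon|\leq K\rho$. Apply Proposition~\ref{prop:newton} to $R_N$, with $\delta=\rho$ and a free point of the trajectory. We obtain $\Psi'=\id+O((K\rho/\rho_N)^N)$. By Lemma~\ref{lem:unique}, $\Psi_\theta=\Psi_N\circ\Psi'$, and the estimate follows. The proof of Theorem~\ref{thm:main} is complete.

\section{Proofs of Theorems~\ref{thm:converse} and~\ref{thm:limit}}\label{sec:converse}

\subsection{Reduction to the homological equation}

We detect divergence on the linearized equation, in the spirit of Il'yashenko \cite{Il}. A conjugacy along a single path is far from unique. We remove this freedom by a factorization along a half-lattice, of a kind familiar from wall-crossing \cite{KS}.

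Consider a path as in Lemma~\ref{lem:isotropy}, with its form $\ell$. Let $\cA$ be an algebra of multivalued analytic functions of $x$ that are moderate along the path. Suppose that $\cD$ has a linear right inverse $\cD^{-1}$ on $\cA[[u]]$, which preserves weights and does not lower the order in $u$. Parameters are treated as further formal variables. Let $u^{[m]}$ be the monomial of least degree of weight $m$, and write
\begin{equation}\label{eq:varphi}
\cD^{-1}u^{[m]}=u^{[m]}\varphi_m(h,x),\qquad\partial_x\varphi_m+\frac{\pr m\chi}{P}\varphi_m=1.
\end{equation}
Our counterexamples have the form
\begin{equation}\label{eq:R}
R=\sum_{\nu\geq1}c_\nu y^{[m_\nu]},\qquad0\leq c_\nu\leq1,\quad|m_\nu|\geq3,\quad0<\pr v{m_1}<\pr v{m_2}<\dots,
\end{equation}
for a fixed $v\in\R^n$. Such a series converges on the unit polydisc.

\begin{lemma}\label{lem:reduction}
Let $\Psi$ be an analytic conjugacy from the model to the system with remainder \eqref{eq:R}, which fixes $u=0$ and is moderate along the path. Then over each $x$ there is a convergent vector-valued series $Q$ with the following property. If $\ell(m_\nu)<0$, the part of $Q$ of weight $m_\nu$ is
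\begin{equation}\label{eq:Q}
c_\nu X_{\cD^{-1}u^{[m_\nu]}}+W_\nu,
\end{equation}
where $W_\nu$ is determined by $\cD^{-1}$, $m_1,\dots,m_\nu$, $c_1,\dots,c_{\nu-1}$ and $\ell$, and takes finitely many values as $\ell$ varies. Wherever $\Psi(\cdot,x)$ is close to the identity on $\sU$, we have $|Q|\leq1$ on a polydisc that depends only on $\sU$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:lie} with $\phi=\cD^{-1}R$ gives a formal normalization with coefficients in $\cA$,
\[
\hat\Psi=\id+X_{\cD^{-1}R}+(\text{terms of degree at least $2$ in the }c_\nu).
\]
It is tangent to the identity, and the coefficient of $c_{\nu_1}\cdots c_{\nu_l}$ has weight $m_{\nu_1}+\dots+m_{\nu_l}$. The germ of $\Psi$ at $u=0$ continues along any path avoiding the roots, since both systems have the solution $0$. By Lemma~\ref{lem:isotropy}, $\Psi=\hat\Psi\circ S$, where $S$ has only weights with $\ell\geq0$. Maps with this property are closed under composition. The common linear part $L$ of $\Psi$ and $S$ has it too, and so does $L^{-1}$.

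For a formal map $F=\id+f$ with $f=O(|u|^2)$, there are unique $Y,Q=O(|u|^2)$, with weights in $\{\ell\geq0\}$ and in $\{\ell<0\}$ respectively, such that $F\circ(\id+Y)=\id+Q$. Indeed, the equation $Q-Y=f\circ(\id+Y)$ determines them degree by degree. It also shows that, if $\bar f$ is a majorant series of $f$, then $Y$ and $Q$ are majorized by the solution of $\bar Y=\bar f\circ(\id+\bar Y)$. So they converge if $f$ does, with bounds independent of $\ell$.

Take $F=\Psi\circ L^{-1}=\hat\Psi\circ(S\circ L^{-1})$. By uniqueness, $F$ and $\hat\Psi$ have the same $Q$. Computed from $F$, it converges. Computed from $\hat\Psi$, it has the form \eqref{eq:Q}, because by \eqref{eq:R} the vector $m_\nu$ is a sum of two or more of the $m_l$ in only finitely many ways, and these involve only $l<\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:converse}}

Suppose that \eqref{A} holds. Choose a regular $\theta$ with $\epsilon_0\in\sE_\theta$. The root $a$ is a hyperbolic sink or source of $\xi_\theta$. By Theorem~\ref{thm:main}(ii), applied very near $a$, some trajectory in $\sX_\theta$ with $u=0$, $\epsilon=\epsilon_0$ ends at $a$. Near $a$ the time is $A(h,\epsilon)\log\tilde x$ plus an analytic function, with $A$ analytic. So this trajectory is a spiral, and it is non-oscillatory by \eqref{eq:sign}. The set $\sX_\theta$ is open near it and is a union of trajectories. Hence it contains the points over $\tilde x(s)$ with $|u|,|\epsilon-\epsilon_0|<c/s$. Finally $\Psi_\theta(0,x,\epsilon)=0$ by Step 4.

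\medskip
Suppose now that $v\in V^\perp$ and $\pr v\chi\not\equiv0$. Fix $w\in\R^n$ with $\pr w\lambda\neq0$.

\emph{Choice of the points.} Restrict $\epsilon$ to a generic line through $0$, and parametrize the roots by Puiseux series in a variable $\zeta$. The function $\pr v\chi$ has degree at most $k$ in $x$, so there is a root on which it does not vanish identically. Let $f(h,\zeta)$ be the restriction of $\pr v\chi/\pr w\chi$ to this root. Then $f(0,0)=0$ and $f$ is not constant.

The function $f(0,\cdot)$ is zero or open, so it is real at uncountably many points of every neighborhood of $0$. If $\pr m\lambda\neq0$, then $\pr m{\alpha}|_{h=0}$ has a pole at $\zeta=0$, so it is an integer at only countably many points. We can therefore choose $\zeta_i\to0$, giving simple roots $(a_i,\epsilon_i)$, such that
\begin{itemize}
\item the vector $v_i=v-f(0,\zeta_i)w$ is real, and $\pr v{v_i}>0$;
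\item $\pr{v_i}\alpha$ vanishes at $(0,\epsilon_i)$, but not identically;
\item $\pr m{\alpha(0,\epsilon_i)}\notin\Z$ for all $m\in\Z^n$ with $\pr m\lambda\neq0$.
\end{itemize}

\emph{The right inverse.} For each $i$, expand in $(u,\epsilon-\epsilon_i)$ at fixed $\tilde x$. Let $\cA$ consist of the polynomials in $\log\tilde x$ with coefficients analytic on a small disc. For $h=0$, $\epsilon=\epsilon_i$, the operator $\tilde x(\partial_x+\pr m\chi/P)$ is conjugated by an analytic unit to $\tilde x\partial_{\tilde x}+\pr m{\alpha(0,\epsilon_i)}$, so it maps $\cA$ onto itself. Solving order by order, we get a right inverse $\cD^{-1}$ that serves for all spirals. Fix also a base point on the universal cover of the punctured disc.

If $\pr m\lambda\neq0$, the solution of \eqref{eq:varphi} is unique and has no logarithm:
\[
\varphi_m=\frac{\tilde x}{1+\pr m{\alpha(h,\epsilon)}}+O(\tilde x^2).
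\]
Suppose that $\varphi_m$ converges at the base point on a small polydisc $B$ centered at $(u,\epsilon)=(0,\epsilon_i)$. By \eqref{eq:varphi} it then converges on $B$ along a whole circle around $\tilde x=0$. By Cauchy's formula, so does its coefficient of $\tilde x$. Hence $1+\pr m\alpha$ has no zero in $B$.

\emph{Choice of $R$.} Enumerate by $\nu$ all the triples $(i,B,e)$, where $B$ runs over a countable basis of small polydiscs centered at $(0,\epsilon_i)$, and $e$ over the vectors $\pm e_1,\dots,\pm e_n$ of the standard basis. For the $\nu$-th triple take a small $\sigma>0$ and a rational vector $m^*$ with
\[
|m^*-v_i-\sigma e|<\sigma,\qquad\pr{m^*}\lambda\neq0.
\]
Then $\pr v{m^*}>0$. By Hurwitz's theorem, $\pr{m^*}\alpha$ is non-constant and has a zero in $B$. So it takes the value $-1/M$ in $B$ for all large $M$. Put $m_\nu=Mm^*\in\Z^n$, with $M$ large enough for \eqref{eq:R}. Then $X_{\cD^{-1}u^{[m_\nu]}}$ does not converge on $B$ at the base point. For each of the finitely many values of $W_\nu$, at most one $c_\nu$ makes \eqref{eq:Q} converge on $B$. We choose any other $c_\nu\in[0,1]$.

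Suppose that the resulting family is weakly normalizable at $(a_i,\epsilon_i)$. The conjugacy is moderate by the Cauchy inequalities. The form $\ell$ of the spiral is non-zero, and $\ell(v_i)=0$. Take $e$ with $\ell(e)=-\max_j|\ell(e_j)|$. Then $\ell(m_\nu)<0$ for all the triples $(i,B,e)$. So $Q$ converges on none of the polydiscs $B$, contrary to Lemma~\ref{lem:reduction}.\qed

\subsection{Proof of Theorem~\ref{thm:limit}}

\emph{(a) implies (b).} Here $z=-e^{-i\theta}x^{-k}/k$, and the points with $|\arg(\pm z)|\geq2\eta$ for both signs are free. For small $\gamma,\eta$ and a suitable regular $\theta$, all the points of $\sS$ are free. Their charts lie over a sector of opening less than $2\pi$. On that sector $\cT_{ib\log x}$ is bounded together with its inverse, and it replaces $\chi$ by $\chi-ibx^k$. Apply Proposition~\ref{prop:newton} and conjugate back. By \eqref{eq:close}, $\Psi-\id=O(x)$.

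Clearly (b) implies (c). We now assume that (a) fails, and construct a series \eqref{eq:R} that violates (c).

\medskip
\emph{We may assume that $\Psi(0,x)=0$.} Let $\Psi\to\id$ on $\sU\times\sS$. Then $u^*(x)=\Psi(\cdot,x)^{-1}(0)$ is a solution of the model that tends to $0$. Hence $h(u^*)=0$, and $u^*=\cT_{\tau(0,x)}(q)$ for a constant vector $q$ with $q_jq_{n+j}=0$, where $\tau$ is a primitive of $\chi/P$. The first integral
\[
f=\sum_j\big(q_ju_{n+j}e^{\tau_j(h,x)}-q_{n+j}u_je^{-\tau_j(h,x)}\big)
\]
involves only exponentials that decay on $\sS$ for $h=0$. So it tends to $0$ uniformly, for small $u$, on any proper subsector. On the line $\C u^*(x)$ we have $X_f=u^*(x)$. Composing $\Psi$ with the time-one flow of $X_f$ gives the claim.

\medskip
\emph{Reduction.} Parametrize a ray $\arg x=\vartheta$ by $s=|x|^{-k}+\mathrm{const}$. Then $\ell(m)=-\frac1k\re(e^{-ik\vartheta}\pr m\lambda)$. Let $\cA$ consist of the analytic functions on the universal cover of a punctured disc that are moderate along the ray. The operator $\partial_x+\pr m{\chi(0,x)}/P$ maps $\cA$ onto itself: one integrates from $0$ if $\re\pr m{\tau(0,x)}$ tends to $-\infty$ like a power of $1/|x|$, and from a fixed point otherwise. So $\cD^{-1}$ exists.

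A \emph{valley} of $m$ at $h$ is a component of $\{\re(\pr m{\chi(h,0)}x^{-k})>0\}$. If $\ell(m)<0$, the ray lies in a valley at $h=0$. The moderate solution of \eqref{eq:varphi} is then unique:
\begin{equation}\label{eq:valley}
\varphi_m(h,x)=e^{-\pr m{\tau(h,x)}}\int_0^xe^{\pr m{\tau(h,x')}}\,dx',
\end{equation}
where the path starts in that valley.

We will find $v$, polydiscs $B_\nu$ shrinking to $0$, and a direction $\vartheta_*$ with the following property. For each $\nu$ there are a ray, a point $x_\nu$, and vectors $m$ with $\pr vm$ arbitrarily large and $\ell(m)<0$, such that
\begin{equation}\label{eq:large}
\sup_{B_\nu}\big|X_{\cD^{-1}u^{[m]}}(\cdot,x_\nu)\big|>2.
\end{equation}
Here $x_\nu\to0$, both $\arg x_\nu$ and the direction of the ray tend to $\vartheta_*$, and the supremum is infinite if the series diverges on $B_\nu$.

This suffices. Choose such vectors $m_\nu$ inductively, and $c_\nu\in\{0,1\}$ so that the supremum of \eqref{eq:Q} on $B_\nu$ exceeds $1$. A normalization as in (c) on a sector containing $\vartheta_*$ then contradicts Lemma~\ref{lem:reduction} for large $\nu$.

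An analytic function with purely imaginary values is constant. So the failure of (a) gives $v\in V^\perp$ and $j\leq k$ with
\[
\pr v\chi=\beta(h)x^j+O(x^{j+1}),\qquad\beta\not\equiv0,\qquad\text{and }\re\beta\not\equiv0\text{ if }j=k.
\]

\emph{The case $j=0$.} Fix a ray with $\ell\neq0$, points $x_\nu\to0$ on it, and $w\in\R^n$ with $\ell(w)<0$. On a generic line through $h=0$, the function $\beta/\pr w{\chi(\cdot,0)}$ is non-constant and vanishes at $0$. So for small $\sigma>0$ the function $\pr{v+\sigma w}{\chi(\cdot,0)}$ has a simple zero on this line, inside $h(B_\nu)$. This persists for a nearby rational vector. Let $m$ be a large integral multiple of that vector, and $\mu(h)=\pr m{\chi(h,0)}$. Then $\ell(m)<0$.

Suppose that $\varphi_m$ converges on $B_\nu$ for one $x$, and hence for all $x$. Formula \eqref{eq:valley} continues along any path in $\{\mu\neq0\}$, with the valley turning by $\frac1k\arg\mu$. A loop around the simple zero takes each valley to the next one. So all the valleys on the universal cover give the same solution, which is therefore single-valued in $x$. For $\mu(h)\neq0$, the solution attached to a valley is bounded near $0$ on closed subsectors of the concentric sector of opening $3\pi/k$. Hence $\varphi_m$ is analytic at $x=0$, and \eqref{eq:varphi} gives $\varphi_m=x^{k+1}/\mu(h)+O(x^{k+2})$. By Cauchy's formula $1/\mu$ is analytic on $h(B_\nu)$, a contradiction. So \eqref{eq:large} holds.

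\medskip
\emph{The case $j\geq1$.} Fix $w\in\R^n$ with $\pr w\lambda\neq0$. Choose $u_\nu\in B_\nu$ with non-zero coordinates such that, at $h_\nu=h(u_\nu)$, we have $\beta\neq0$, and $\re\beta\neq0$ if $j=k$. Put $\mu=\pr w{\chi(h_\nu,0)}$, choose $\zeta$ with $\beta(h_\nu)\zeta^j=-\mu$, and put $E=\mu\zeta^{-k}$. If $j=k$, then $E=-\beta(h_\nu)$. Changing the signs of both $v$ and $w$ changes the sign of $E$. After passing to a subsequence, we may thus assume that $\re E\geq0$ for all $\nu$, strictly if $j=k$, and that $\arg\zeta$ tends to some $\vartheta_*$.

For $m^*=v+\sigma^jw$, $\sigma>0$, let $f=\pr{m^*}{\tau(h_\nu,\cdot)}$. In the variable $q$ defined by $x=\sigma\zeta q$, and for bounded $q$,
\[
df=\sigma^{j-k}E\,\big(1-q^j+O(\sigma q)\big)\,q^{-k-1}dq.
\]
The function $g(q)=\int_1^q(1-q^j)q^{-k-1}dq$ increases from $-\infty$ to $0$ on $]0,1]$. It has a non-degenerate maximum at $1$ and then decreases, to $-\infty$ if $j=k$. Fix $q_1>1$. For small real $\psi$, the interval $]0,q_1]$ deforms to an arc from $0$ through $1$ on which $g$ takes the same values multiplied by $e^{i\psi}$. On this arc $\arg q=O(\psi)$. Take $\psi$ with $\re(Ee^{i\psi})>0$, tending to $0$ as $\nu\to\infty$; if $j=k$, take $\psi=0$.

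For small $\sigma$, move the arc slightly near $q=1$ so that it passes through the nearby critical point $x_*$ of $f$. Call its endpoint $x_\nu$. The arc starts in a valley at $h_\nu$ and crosses the non-degenerate saddle $x_*$, where $\re f$ has its only maximum on the arc. The height
\[
D=\re f(x_*)-\re f(x_\nu)=\sigma^{j-k}\big(\re(Ee^{i\psi})\,|g(q_1)|+O(\sigma)\big)
\]
is as large as we like: take $q_1=2$ and $\sigma$ small if $j<k$, and take $q_1$ large and then $\sigma$ small if $j=k$. We can also arrange that $x_\nu\to0$. All this persists when $m^*$ is replaced by a close rational vector.

Since $\pr v{\chi(h,0)}\equiv0$, the valley turns by an angle $o(1)$, as $\nu\to\infty$, when $u$ ranges over $B_\nu$. So some ray of direction $\vartheta_*+o(1)$ lies in it for all $u\in B_\nu$. For this ray and $m=Mm^*\in\Z^n$, formula \eqref{eq:valley} is valid on $B_\nu$, and Laplace's method gives
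\[
|\varphi_m(h_\nu,x_\nu)|=e^{MD+o(M)},\qquad M\to+\infty.
\]
On the other hand $|u_\nu^{[m]}|\geq e^{-C_\nu M}$, where $C_\nu$ depends only on $u_\nu$ and $v$. Take $D>C_\nu$. Then $u^{[m]}\varphi_m$ vanishes at $0$ and is arbitrarily large at $u_\nu$, so \eqref{eq:large} holds for large $M$.\qed

\end{document}
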